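\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{strategy}[theorem]{Strategy}

\newcommand{\rr}{\tilde{r}}

\title{A short proof of the lower bound on off-diagonal online Ramsey numbers for paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Mond and Portier that $\rr(P_k,P_n)\ge \frac53 n+\frac k9-4$ for $k\ge 10$, in the stronger form $\rr(P_k,P_n)\ge \frac53 n+\frac k8-4$ for $k\ge 9$. Painter plays greedily, with one exception, and the analysis is a single count in the final position.
\end{abstract}

\section{Introduction}

Online Ramsey numbers go back to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}. For graphs $G$ and $H$, the game $\tilde R(G,H)$ is played on the vertex set $\mathbb N$. In each round Builder draws a new edge and Painter gives it the colour red or blue. The \emph{online Ramsey number} $\rr(G,H)$ is the least number of rounds within which Builder can force a red $G$ or a blue $H$.

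For paths, Grytczuk, Kierstead and Pra\l at~\cite{GKP} showed that $k+n-3\le \rr(P_k,P_n)\le 2k+2n-7$. Cyman, Dzido, Lapinskas and Lo~\cite{CDLL} obtained a lower bound of $\frac32n-O(1)$ for fixed $k\ge5$, and conjectured that the constant $\frac32$ is correct. Bednarska-Bzd\k{e}ga~\cite{BB} proved the upper bound $\frac53n+12k$. Mond and Portier~\cite{MP} then refuted the conjecture by showing that
\begin{equation}\label{eq:MP}
\rr(P_k,P_n)\ge \frac53n+\frac k9-4\qquad\text{for } k\ge10,
\end{equation}
so that $\rr(P_k,P_n)/n\to\frac53$ whenever $10\le k=o(n)$. Later, Adamska and Adamski~\cite{AA} showed that $\rr(P_9,P_n)\ge\frac53n-2$.

Both of these proofs classify the red components by their shape, mark a centre in each large one, and check move by move that a potential function grows slowly. The strategy in~\cite{MP} has eleven cases, and the one in~\cite{AA} has twelve. Here we use a strategy with two rules, which needs no shapes or centres, and we do not track a potential. We prove the following, which contains~\eqref{eq:MP}.

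\begin{theorem}\label{thm:main}
For all integers $k\ge 9$ and $n\ge2$ we have
\[\rr(P_k,P_n)\ge\frac53n+\frac k8-4.\]
\end{theorem}

(For $n=1$ there is no game, as the empty board contains a blue $P_1$.) The statement can also be obtained by combining~\cite{AA} with a lemma from~\cite{MP}. Our contribution is the proof, which is self-contained.

\subsection{Notation}
The path $P_m$ has $m$ vertices, and the \emph{length} of a path is its number of edges. We write $F+xy$ for the graph $F$ with the edge $xy$ added. For a graph $C$ we write $|C|$ and $e(C)$ for its numbers of vertices and edges.

\section{Proof idea}\label{sec:idea}

As in~\cite{MP}, we treat the smallest value of $k$ and then pass to larger ones.

\begin{theorem}\label{thm:nine}
For every $n\ge2$ we have $\rr(P_9,P_n)\ge\frac53n-2$.
\end{theorem}

\begin{lemma}\label{lem:pad}
For all $k\ge9$ and $n\ge2$ we have $\rr(P_k,P_n)\ge\rr(P_9,P_n)+\lceil k/8\rceil-2$.
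\end{lemma}

Adding these two inequalities gives Theorem~\ref{thm:main}. Lemma~\ref{lem:pad} is a special case of a lemma in~\cite{MP}, credited there to Adamski and Bednarska-Bzd\k{e}ga, and we include its short proof.

For Theorem~\ref{thm:nine}, Painter greedily grows a red graph $F$ with no $P_7$. This is a blocking strategy in the sense of~\cite{CDLL}, although unlike the strategy analysed there for paths, it allows red cycles. On its own it cannot beat $\frac32n$, because Builder can cheaply make many ends of red copies of $P_6$ and force two blue edges at each. We repair this with the \emph{terminal} vertices of~\cite{MP}: a vertex whose edges so far are all blue may be attached to $F$ as a red leaf, after which all its new edges are blue. These leaves add at most two edges to any red path.

The point of playing greedily is that one number records all we need about the position of a vertex $v$ in $F$, namely the length $\ell(v)$ of a longest path in $F$ starting at $v$. If $F$ cannot accept an edge $xy$, then $\ell(x)+\ell(y)\ge5$. Since $F$ only grows, this inequality still holds when the game is over, so all the counting can be done at the end. We share out the edges among the vertices according to $\ell$, in such a way that each inner vertex of a blue path receives at least $\frac53$ of an edge. The numerical values of the shares are those that occur in the potential of~\cite{AA}. Assigning them by $\ell$ refines the count in~\cite{CDLL} of the ends of the longest permitted red paths.

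Section~\ref{sec:strategy} gives the strategy, Section~\ref{sec:count} gives the count and the proof of Lemma~\ref{lem:pad}, and Section~\ref{sec:remarks} discusses shorter red paths.

\section{Painter's Strategy}\label{sec:strategy}

Painter maintains a graph $F$ on $\mathbb N$, made of some of the red edges, and a set of \emph{terminal} vertices. At the start $F$ has no edges and no vertex is terminal.

\begin{strategy}\label{strategy}
If Builder draws an edge $xy$ with no terminal end, Painter uses the first of the following rules that applies.
\begin{itemize}
\item[A] If $F+xy$ contains no $P_7$, she colours $xy$ red and adds it to $F$.
\item[B] If one end, say $x$, has a blue edge but no red edge, she colours $xy$ red and declares $x$ terminal. She does not add $xy$ to $F$.
\end{itemize}
If neither rule applies, or if the edge has a terminal end, she colours it blue.
\end{strategy}

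Clearly $F$ never contains a $P_7$. If neither $x$ nor $y$ has a red edge then rule A applies, so the vertex $x$ in rule B is unique. A terminal vertex has exactly one red edge for the rest of the game, and this edge is not in $F$.

\begin{lemma}\label{lem:nored}
Strategy~\ref{strategy} never produces a red $P_9$.
\end{lemma}

\begin{proof}
A red edge outside $F$ has a terminal end, which is a leaf of the red graph. So deleting the two ends of a red $P_9$ would leave a $P_7$ in $F$.
\end{proof}

\section{Counting and Main Lemma}\label{sec:count}

\begin{lemma}\label{lem:main}
Suppose that Painter has followed Strategy~\ref{strategy} for $N$ rounds, and let $b_i$ be the number of vertices with at least $i$ blue edges. Then
\[N\ge\frac23\,b_1+b_2.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nine} assuming Lemma~\ref{lem:main}]
Let Painter follow Strategy~\ref{strategy}. By Lemma~\ref{lem:nored}, the game can only end with a blue $P_n$. At that moment $b_1\ge n$ and $b_2\ge n-2$, so at least $\frac53n-2$ rounds have been played.
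\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For each vertex $v$, let $\ell(v)\in\{0,\dots,5\}$ be the length of a longest path starting at $v$ in the final graph $F$. Put $g(v)=g_{\ell(v)}$, where
\[(g_0,g_1,g_2,g_3,g_4,g_5)=(4,3,2,2,1,0).\]
This sequence is non-increasing, and $g_i+g_{5-i}=4$ for all $i$. Give each of the $N$ edges $12$ coins, which are paid out as follows.
\begin{enumerate}
\item[(i)] The edges of $F$ jointly pay $12-2g(v)$ to each vertex $v$ that is not isolated in $F$.
\item[(ii)] A blue edge that had no terminal end when it was drawn pays $4+g(v)$ to each of its ends $v$.
\item[(iii)] Every other edge pays all $12$ coins to one end. An edge coloured by rule B pays the vertex that it makes terminal. An edge drawn at a terminal vertex pays its other end (either end, if both were terminal).
\end{enumerate}

\begin{claim}\label{cl:afford}
There are enough coins for these payments.
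\end{claim}

\begin{proof}
For (i), consider a component $C$ of $F$ with at least one edge. If $C$ contains a cycle, then $e(C)\ge|C|$ and each vertex is paid at most $12$. If $C$ is a tree, then $e(C)=|C|-1$, so we need $\sum_{v\in C}g(v)\ge6$. Take a longest path $v_0\dots v_d$ in $C$. As $C$ is a tree, any path starting at $v_i$ can be prolonged by one of the segments $v_0\dots v_i$ and $v_i\dots v_d$, and so $\ell(v_i)\le\max\{i,d-i\}$. For $d=1,\dots,5$ respectively, the sum $g(v_0)+\dots+g(v_d)$ is therefore at least
\[3+3,\quad 2+3+2,\quad 2+2+2+2,\quad 1+2+2+2+1,\quad 0+1+2+2+1+0,\]
and each of these is at least $6$.

For (ii), let $xy$ be such an edge. Rule A did not apply to it, so $F+xy$ contained a $P_7$ through $xy$ at that time. Hence $F$ has paths of lengths $i$ and $5-i$ starting at $x$ and $y$, for some $i$. Thus $g(x)+g(y)\le g_i+g_{5-i}=4$, and $xy$ pays at most $12$ in total.
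\end{proof}

\begin{claim}\label{cl:receive}
A vertex $v$ receives at least $8$ coins if it has a blue edge, and at least $20$ if it has two.
\end{claim}

\begin{proof}
Suppose first that $v$ is not isolated in $F$. Then $v$ is never terminal, so each of its blue edges pays it at least $4+g(v)$. Together with the $12-2g(v)$ coins from (i), one blue edge gives at least $16-g(v)\ge8$, and two give at least $20$.

Now suppose that $v$ is isolated in $F$, so that $g(v)=4$. Consider an edge $uv$ drawn while $v$ has no red edge. It was not added to $F$, so either $u$ was terminal or $u$ already had an edge in $F$. In the former case $uv$ is blue and pays $12$ to $v$. In the latter case, if $v$ had no blue edge then $uv$ is blue and pays $8$ to $v$, and otherwise rule B makes $v$ terminal and $uv$ pays $12$ to $v$. So the first edge drawn at $v$ is blue and pays it at least $8$, and the second, if there is one, pays it $12$.
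\end{proof}

The two claims give $12N\ge 8b_1+12b_2$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
Let $m=\lceil k/8\rceil-2\ge0$. Painter colours the first $m$ edges red, ignores them from then on, and plays optimally for $\tilde R(P_9,P_n)$ on the later edges. Before round $m+\rr(P_9,P_n)$, the later edges contain no red $P_9$ and no blue $P_n$. During this time, deleting the first $m$ edges from any red path leaves at most $m+1$ paths with at most $8$ vertices each. Since $8(m+1)<k$, there is no red $P_k$ either.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Adamska and Adamski~\cite{AA} also proved that $\rr(P_7,P_n)\ge\frac85n-2$ and $\rr(P_8,P_n)\ge\frac{18}{11}n-2$, each with its own strategy and case analysis. The argument above gives both after a change of constants. Replace $P_7$ by $P_{D+2}$ in rule A and give each edge $M$ coins. Pay $M+p_0-2p_{\ell(v)}$ in (i), $p_{\ell(v)}$ in (ii), and $M$ in (iii). The proof uses only that $M\ge p_0\ge\dots\ge p_D\ge p_0/2$, that $p_i+p_{D-i}\le M$ for all $i$, and that
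\[\sum_{i=0}^d\bigl(M+p_0-2p_{\max\{i,d-i\}}\bigr)\le Md\qquad\text{for }1\le d\le D.\]
It yields $\rr(P_{D+4},P_n)\ge(1+p_0/M)n-2$. With values again taken from the tables in~\cite{AA}, these conditions hold for $D=3$, $M=20$, $p=(12,11,9,8)$, where the sums are $20,38,60$. They also hold for $D=4$, $M=44$, $p=(28,25,22,19,16)$, where the sums are $44,78,124,176$.

The limit of $\rr(P_k,P_n)/n$ exists for every fixed $k$~\cite{AA,BC}. To our knowledge its value is still open for $5\le k\le8$.

\end{document}
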